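\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\renewcommand{\thesubsection}{\thesection(\roman{subsection})}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Spinc}{\operatorname{Spin}^c}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Inf}{\operatorname{Inf}}
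\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}

\begin{document}
\title[Optimal divisibility theorem]{Optimal divisibility of Seiberg-Witten invariants for $4$-manifolds with cyclic group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the mod $p$ vanishing theorem of Fang and Nakamura to a divisibility theorem for $\Z_{p^r}$-actions, with no restriction on $b_1$. The power of $p$ grows with the amount by which the virtual dimensions of the invariant moduli spaces are negative. The result is optimal: for every $p$, every $r$ and every choice of non-positive bounds on these dimensions, it is attained by a simply connected $4$-manifold. For an arbitrary finite group, we show that conditions on the subgroups of prime order alone imply divisibility by the order of the group.
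\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the divisibility which a finite group action imposes on Seiberg-Witten invariants. F.~Fang \cite{Fang} found a condition on the equivariant Dirac index of a $\Z_p$-action under which the invariant is a multiple of $p$. He assumed that $b_1=0$ and that the action on $H^+$ is trivial. N.~Nakamura \cite{N} allowed any $b_1$, weakened the second assumption to $b_+^G\geq1$, and interpreted the condition as the negativity of certain virtual dimensions. We ask which power of $p$ is forced by bounds on these dimensions.

We begin with the notation. Let $X$ be a closed connected oriented smooth $4$-manifold with $b_+\geq2$, and let $c$ be a $\Spinc$-structure whose moduli space has virtual dimension $d(c)=2m\geq0$. The invariant $\SW_X(c)$ is the value of $U^m$ on the moduli space, where $U$ is the Chern class of the base point bundle. Let a finite group $G$ act smoothly on $X$, preserving the orientation, a metric, and the isomorphism class of $c$. The elements of $G$, together with the automorphisms of $c$ covering them, form an extension
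$$
1\to\G\to\hat\G\to G\to1,\qquad \G=\operatorname{Map}(X,\U(1)).
$$
A \emph{lift} of a subgroup $H\subset G$ is a splitting $\sigma\colon H\to\hat\G$. It defines an equivariant Dirac index $\ind_\sigma D\in R(H)$. The moduli space of $\sigma$-invariant solutions has virtual dimension
$$
d(\sigma)=2\dim_\C(\ind_\sigma D)^H-(1-b_1^H+b_+^H),
$$
where $b_\bullet^H=\dim H^\bullet(X;\R)^H$.

When $m>0$, the moduli space has to be cut down equivariantly. A \emph{base character} is a continuous homomorphism $\hat\G\to\U(1)$ which is the identity on the constant gauge transformations. We suppose that base characters $\rho_1,\dots,\rho_m$ are given. Nothing is needed if $m=0$. For cyclic $G$, they exist whenever $X^G\neq\emptyset$ or $b_1=0$ (see \S\ref{subsec:cut}). Put
\begin{align*}
\delta(\sigma)&=d(\sigma)-2\,\#\{a\mid \rho_a\circ\sigma\text{ is trivial}\},\\
w(\sigma)&=\max\{0,\lceil-\delta(\sigma)/2\rceil\}.
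\end{align*}
In this notation, Nakamura's theorem reads as follows (see Remark~\ref{rem:dict}).

\begin{Theorem}[\cite{N}]\label{thm:N}
Let $G=\Z_p$ with $p$ prime. Suppose that $G$ has a lift, that $b_+^G\geq1$, and that the $\rho_a$ extend the evaluation at a point $x_0\in X^G$. If $\delta(\sigma)<0$ for every lift $\sigma$ of $G$, then $\SW_X(c)\equiv0\bmod p$.
\end{Theorem}

Nakamura later proved a mod $p$ equality theorem \cite{N2}, and W.~Chen \cite{Chen} considered Fang's method for cyclic groups of composite order which act trivially on $H^+$. The work closest to ours is that of D.~Baraglia \cite{Ba}, who developed equivariant Seiberg-Witten invariants and their localization formulas for $b_1=0$ and $b_+^G\geq1$. In particular, he proved the following for finite $G$ \cite[Theorem 1.7]{Ba}: if $d(c)=0$, if $\R\oplus H^+$ has an invariant complex structure, and if $d(\sigma)<0$ for all lifts of all non-trivial cyclic subgroups, then $|G|$ divides $\SW_X(c)$.

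These vanishing theorems use only the sign of $\delta(\sigma)$. Our main result uses its size. When $G=\Z_{p^r}$, we write $G_i$ for the subgroup of order $p^i$.

\begin{Theorem}\label{thm:main}
Let $G=\Z_{p^r}$ and suppose that $b_+^G\geq1$. Put
$$
\nu=\min_{i,\sigma}\Bigl\{\,r-i+\sum_{j=1}^{i}w(\sigma|_{G_j})\Bigr\},
$$
where $0\leq i\leq r$ and $\sigma$ runs over the lifts of $G_i$. Then
$$
\SW_X(c)\equiv0\mod p^{\nu}.
$$
\end{Theorem}

Here $b_1$ is arbitrary, $G$ itself need not have a lift, and some of the $\delta(\sigma)$ may be positive. For a cyclic group of any order, one applies the theorem to each Sylow subgroup.

For non-negative integers $w_1,\dots,w_r$, define
\begin{equation}\label{eq:nu}
\nu(w_1,\dots,w_r)=\min_{0\leq i\leq r}\{r-i+w_1+\dots+w_i\}.
\end{equation}

\begin{Corollary}\label{cor:main}
In Theorem~\ref{thm:main}, suppose that $w(\sigma)\geq w_j$ for every $j$ and every lift $\sigma$ of $G_j$. Then $p^{\nu(w_1,\dots,w_r)}$ divides $\SW_X(c)$. In particular, if $\delta(\sigma)\leq-2w$ for every lift of the subgroup of order $p$, where $w\geq1$, then
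$$
\SW_X(c)\equiv0\mod p^{\min\{r,w\}}.
$$
\end{Corollary}

The case $r=w_1=1$ contains Theorem~\ref{thm:N}. The case $w_1=\dots=w_r=1$ contains Baraglia's theorem for cyclic groups. The last assertion shows that the subgroup of order $p$ alone can force divisibility by $|G|$.

The exponent \eqref{eq:nu} cannot be raised for any value of the parameters. We write $\ord_p$ for the $p$-adic valuation.

\begin{Theorem}\label{thm:sharp}
Let $p$ be a prime, and let $r\geq1$ and $w_1,\dots,w_r\geq0$ be integers. There exist a simply connected closed $4$-manifold $X$, an effective smooth action of $G=\Z_{p^r}$ with $b_+^G\geq2$, and a $G$-equivariant $\Spinc$-structure $c$ with $d(c)=0$, such that $d(\sigma)\leq-2w_j$ for every $j$ and every lift $\sigma$ of $G_j$, and
$$
\ord_p\SW_X(c)=\nu(w_1,\dots,w_r).
$$
\end{Theorem}

Subgroups of prime order also suffice for non-cyclic groups. By passing to Sylow subgroups, it is enough to treat $p$-groups.

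\begin{Theorem}\label{thm:general}
For every finite $p$-group $G$ there is an integer $n(G)\geq0$ with the following property. If $b_+^G\geq1$ and $\delta(\sigma)<-n(G)$ for all lifts of all subgroups of order $p$, then
$$
\SW_X(c)\equiv0\mod|G|.
$$
One can take
\begin{enumerate}
\item $n(G)=0$ if $G$ has exponent $p$;
\item $n(G)=2\sum_a(r_a-1)$ if $G=\prod_a\Z_{p^{r_a}}$ with all $r_a\geq1$;
\item $n(G)=s(s+2u-2)$ in general, where $s$ is the dimension of a faithful complex representation and $u=\max\{s,\log_p|G|\}$.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{rem:dict}
In the situation of Theorem~\ref{thm:N}, the lifts $\sigma_{l,j}$ are indexed, up to gauge, by a component $J_l$ of the fixed set of the Jacobian and a weight $j\in\Z_p$ at $x_0$. The number $\dim(\ind_{\sigma_{l,j}}D)^G$ is the $k^l_j$ of \cite{N}. Evaluation at $x_0$ has $p$ extensions to $\hat\G$, and the $j$-th one is trivial exactly on the lifts $\sigma_{l,j}$. If it is used $d_j$ times, then $\delta(\sigma_{l,j})<0$ becomes Nakamura's inequality
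$$
2k_j^l<2d_j+1-b_1^G+b_+^G.
$$
His statement also allows $X^G=\emptyset$, but he shows that its hypothesis is then never satisfied. His theorem on involutions of odd type is covered as well, since a $\Z_4$-lift becomes a lift in our sense after multiplication by $\sqrt{-1}$.
\end{Remark}

\begin{Remark}
As in \cite{N,Ba}, we need $b_+^G\geq1$ to avoid reducibles. We do not claim that the constants in (2) and (3) are optimal for non-cyclic groups.
\end{Remark}

The proofs go as follows. For Theorem~\ref{thm:main}, we localize to the fixed set of $G_1$, as in \cite[Theorem 1.5]{Ba}. The additional observation is that the terms so obtained come from the cohomology of $G/G_1$, in degree at least $2w(\sigma|_{G_1})$. The passage from $G/G_1$ to $G$ multiplies the generator of degree $2$ by $p$, and the argument can be iterated. For Theorem~\ref{thm:general}, we use Nakamura's method of removing fixed zeros, after multiplying by an auxiliary $G$-manifold. For Theorem~\ref{thm:sharp}, we apply the link surgery of Fintushel and Stern \cite{FS} to elliptic surfaces with automorphisms. The invariant is then essentially a product of binomial coefficients, and $-d(\sigma)/2$ counts carries in base $p$.

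In \S\ref{sec:model} we reduce the problem to finite dimensions. Theorems~\ref{thm:main} and \ref{thm:general} are proved in \S\ref{sec:loc} and \S\ref{sec:general}. The examples which prove Theorem~\ref{thm:sharp} are constructed in \S\ref{sec:examples}.

\section{The $G$-equivariant finite dimensional model}\label{sec:model}

In this section $G$ is any finite group with $b_+^G\geq1$. If an element of $G$ reverses the orientation of $H^1(X;\R)\oplus H^+(X;\R)$, then $\SW_X(c)=-\SW_X(c)$ by naturality, and Theorems~\ref{thm:main} and \ref{thm:general} are trivial. We therefore assume that $G$ preserves this orientation. Equivariant cohomology means Borel cohomology with integer coefficients.

\subsection{The monopole section and the line bundles}\label{subsec:cut}
After the usual Sobolev completions, the irreducible configurations modulo $\G$ form a Hilbert $G$-manifold $\B$. The harmonic part of $F_A^+$ does not depend on $A$. Choose a $G$-invariant imaginary self-dual harmonic form $\eta$ different from it. Then
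$$
\Psi[A,\phi]=[D_A\phi,\ F_A^+-q(\phi)-\eta]
$$
is an equivariant Fredholm section of a Hilbert $G$-bundle $\mathcal E\to\B$. There is no reducible solution, so $\M=\Psi^{-1}(0)$ is compact.

Suppose that $H$ fixes $x=[A,\phi]\in\M$. Since $\G$ acts freely on irreducible configurations, there is a unique lift $\sigma$ of $H$ which fixes $(A,\phi)$. For $K\subset H$, the $K$-invariant part of the index of $d\Psi_x$ has dimension $d(\sigma|_K)$.

A base character $\rho$ defines a $G$-equivariant line bundle $\LL_\rho\to\B$, and $H$ acts on its fiber at $x$ by $\rho\circ\sigma$. The quotient of $\rho|_\G$ by the evaluation at a point is a character of $\G/\U(1)$. This group is the product of a lattice and a real vector space, so that character can be deformed to the trivial one. Hence $c_1(\LL_\rho)=U$.

If $x_0\in X^G$, evaluation at $x_0$ is a $G$-invariant character of $\G$. If $b_1=0$, another is $e^{\sqrt{-1}\xi}\mapsto e^{\sqrt{-1}\bar\xi}$, where $\bar\xi$ is the mean value of $\xi$. Dividing $\hat\G$ by the kernel of either gives a central extension of $G$ by $\U(1)$. This splits when $G$ is cyclic, so base characters exist in these cases.

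\subsection{Finite dimensional models}
\begin{Definition}
A \emph{$G$-model} $(N,E,f)$ consists of a compact oriented manifold $N$ with an orientation-preserving $G$-action, a complex $G$-vector bundle $E\to N$, and an equivariant section $f$ with no zero on $\partial N$. It has a relative Euler class $e(E,f)\in H_G^*(N,\partial N)$. For $x\in N^H$ we put
$$
\delta_H(x)=\dim_\R(T_xN)^H-\dim_\R(E_x)^H.
$$
If $\dim N=\rank_\R E$, we put $\deg f=\langle e(E,f),[N]\rangle$.
\end{Definition}

\begin{Proposition}\label{prop:model}
There is a $G$-model with $\dim N=\rank_\R E$ and $\deg f=\pm\SW_X(c)$ which has the following properties.
\begin{enumerate}
\item If $H$ fixes a zero $x$ of $f$, there is a lift $\sigma$ of $H$ such that $\delta_K(x)=\delta(\sigma|_K)$ for all $K\subset H$.
\item If $G$ is cyclic, $N$ has a $G$-invariant almost complex structure.
\end{enumerate}
\end{Proposition}

\begin{proof}
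We use a virtual neighborhood in the sense of Ruan \cite{Ruan}. Choose finitely many smooth sections of $\mathcal E$ which span the cokernel of $d\Psi$ at every point of $\M$. Their translates define a real linear equivariant bundle map $\psi\colon\B\times W\to\mathcal E$. Here $W$ is a sum of copies of $\C[G]$, and $\psi$ is zero on the imaginary part. Near $\M\times\{0\}$, the set
$$
\{(x,y)\in\B\times W\mid\Psi(x)=\psi(x,y)\}
$$
is a $G$-manifold of dimension $d(c)+\dim_\R W$ with an invariant orientation. Let $N$ be a small compact invariant neighborhood of $\M\times\{0\}$ in it, with smooth boundary. The map $f_0(x,y)=y$ has zero set $\M$. The inverse image of a small regular value of $f_0$ is the zero set of a transverse perturbation of $\Psi$, so it represents the Seiberg-Witten class in $H_{d(c)}(\B)$. Put
$$
E=W\oplus\LL_{\rho_1}\oplus\dots\oplus\LL_{\rho_m},\qquad f=(f_0,0,\dots,0).
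$$
Then $\deg f=\pm\SW_X(c)$. At a zero $x$, the virtual representation $T_xN-W$ is the index of $d\Psi_x$. This gives (1).

If $N$ is small, $TN-W\in KO_G(N)$ is the index of the family of linearized equations with gauge fixing. Scaling the terms of order zero to $0$, we obtain
$$
TN-W=\ind\{D_A\}+\bigl(H^1(X;\R)-H^0(X;\R)-H^+(X;\R)\bigr).
$$
The first term on the right is a complex virtual bundle. The second has even dimension, because $d(c)$ is even, and it has trivial determinant. If $G$ is cyclic, the sign representation and the trivial representation therefore occur in it with even multiplicities. All other real irreducible representations of $G$ admit complex structures. Thus $TN$ lies in the image of $K_G(N)$.

Consequently $TN\oplus W'$ has an invariant complex structure for some complex representation $W'$. Replace the model by the product of $N$ with the unit disc of $W'$, the bundle $E\oplus W'$, and the section $f\times\mathrm{id}$, and round the corners. This changes neither the degree nor the numbers $\delta_K(x)$, and it gives (2).
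\end{proof}

\section{Localization to the subgroup of order $p$}\label{sec:loc}

Let $G=\Z_{p^r}$ with $r\geq1$, and put $H=G_1$ and $\bar G=G/H$. Choose a faithful character $\lambda$ of $G$ and let $v=c_1(\lambda)$. Then
$$
H^*(BG)=\Z[v]/(p^rv),\qquad R:=H^*(BG)[v^{-1}]=(\Z/p^r)[v,v^{-1}].
$$
We write $\Inf$ for the pull-back from $\bar G$-equivariant to $G$-equivariant cohomology. Since $\lambda^p$ is a faithful character of $\bar G$, its Chern class $\bar v$ generates $H^*(B\bar G)$, and
\begin{equation}\label{eq:inf}
\Inf(\bar v^{\,t})=p^tv^t.
\end{equation}
Let $\Ch_G(N)\subset H^*_G(N)$ be the subring generated by the Chern classes of complex $G$-vector bundles over $N$.

\subsection{Bundles over the fixed point set}
Let $F$ be a compact $\bar G$-manifold whose components are permuted transitively. Let $\mathcal S_F$ be the subring of $H_G^*(F)[v^{-1}]$ generated by $v^{\pm1}$ and $\Inf\Ch_{\bar G}(F)$.

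\begin{Lemma}\label{lem:unit}
The Chern classes of a complex $G$-vector bundle $\xi\to F$ lie in $\mathcal S_F$. If $\xi^H=0$, then $e(\xi)$ is a unit of $\mathcal S_F$.
\end{Lemma}

\begin{proof}
Decomposing $\xi$ under $H$ gives $\xi=\bigoplus_{a=0}^{p-1}\lambda^a\otimes\xi_a$, where $\xi_a=(\lambda^{-a}\otimes\xi)^H$ is a $\bar G$-bundle. This proves the first assertion. If $\xi_a$ has rank $n$, then
$$
e(\lambda^a\otimes\xi_a)=(av)^n+\sum_{t\geq1}(av)^{n-t}\Inf c_t(\xi_a),
$$
and $av$ is a unit for $1\leq a\leq p-1$. It remains to see that $y=\Inf c_t(\xi_a)$ is nilpotent for $t\geq1$. On an orbit $G/K$, the class $y$ is inflated from $H^{2t}(B(K/H))$. It is a multiple of $p$ there, by \eqref{eq:inf} applied to $K$. Hence $y^r$ vanishes on a tubular neighborhood of each orbit. Finitely many such neighborhoods cover $F$, so $y$ is nilpotent.
\end{proof}

\subsection{The inductive estimate}
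Let $(N,E,f)$ be a $G$-model whose orientation comes from an invariant almost complex structure. For the induction, we allow $\dim N$ and $\rank E$ to be arbitrary, and we allow $r=0$. For $x\in N^{G_j}$ put $w_j(x)=\max\{0,-\delta_{G_j}(x)/2\}$. If $f$ has no zero, then $e(E,f)=0$. Otherwise we define
$$
\nu_G(f)=\min\Bigl\{\,r-i+\sum_{j=1}^iw_j(x)\ \Bigm|\ 0\leq i\leq r,\ x\in N^{G_i},\ f(x)=0\Bigr\}.
$$
Taking $i=0$ shows that $\nu_G(f)\leq r$. Let $\int_N\colon H^*_G(N,\partial N)\to H^*(BG)$ be the push-forward.

\begin{Proposition}\label{prop:key}
For every $\theta\in\Ch_G(N)$, the class $\int_N\theta\,e(E,f)$ is divisible by $p^{\nu_G(f)}$.
\end{Proposition}

\begin{proof}
We use induction on $r$. The case $r=0$ is trivial, so let $r\geq1$. The map $H^{2t}(BG)\to R^{2t}$ is bijective for $t>0$, and it is reduction modulo $p^r$ for $t=0$. Since $\nu_G(f)\leq r$, it suffices to prove the divisibility in $R$.

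Every non-trivial subgroup of $G$ contains $H$, so $G$ acts freely on $N\setminus N^H$. Hence the restriction $H_G^*(N,\partial N)\to H_G^*(N^H,\partial N^H)$ becomes an isomorphism when $v$ is inverted \cite[III.3]{tD}. Let $F$ run over the $G$-orbits of components of $N^H$, and let $\mathcal N_F$ be the normal bundle. By Lemma~\ref{lem:unit}, $e(\mathcal N_F)$ is invertible. The Gysin map of $F\subset N$ followed by restriction is multiplication by this class. Since $f|_F$ takes its values in $E^H$, we obtain in $R$
\begin{equation}\label{eq:loc}
\int_N\theta\,e(E,f)=\sum_F\int_F\frac{\theta|_F\;e(E/E^H)}{e(\mathcal N_F)}\,\Inf e(E^H,f|_F).
\end{equation}
Only those $F$ which contain a zero of $f$ contribute. Fix one of them. The functions $\delta_H$ and $w_1$ are constant on $F$. The fraction in \eqref{eq:loc} lies in $\mathcal S_F$. So the term of $F$ is an $R$-linear combination of classes $\Inf\beta$, where
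$$
\beta=\int_F\theta'\,e(E^H,f|_F)\in H^{2t}(B\bar G)
$$
and $\theta'\in\Ch_{\bar G}(F)$ is homogeneous. Here $2t=\deg\theta'-\delta_H(F)$, and $\beta=0$ if $t<0$. Thus we may assume that $t\geq w_1(F)$.

Apply the induction hypothesis to the $\bar G$-model $(F,E^H,f|_F)$. It shows that $\beta$ is a multiple of $p^{\nu_{\bar G}(f|_F)}\bar v^{\,t}$. By \eqref{eq:inf}, $\Inf\beta$ is divisible by $p$ to the power
$$
w_1(F)+\nu_{\bar G}(f|_F)=\min\Bigl\{(r-1)-(i-1)+\sum_{j=1}^iw_j(x)\Bigr\}.
$$
The minimum is taken over $1\leq i\leq r$ and the zeros $x\in F^{G_i}$. It is at least $\nu_G(f)$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Take the model of Proposition~\ref{prop:model}. Write $N=N_+\sqcup N_-$ according to whether the almost complex orientation agrees with the given one. Both parts are $G$-invariant. If $f$ has a zero on $N_\pm$, then $\nu_G(f|_{N_\pm})\geq\nu$ by Proposition~\ref{prop:model}(1). Proposition~\ref{prop:key} with $\theta=1$ shows that $p^\nu$ divides the degree of $f$ on each part. Hence $p^\nu$ divides $\SW_X(c)$. \qed

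\section{Non-cyclic groups}\label{sec:general}

In this section $G$ is a finite $p$-group.

\begin{Definition}
A \emph{test manifold of level $n$} is a compact oriented manifold $A$, possibly with boundary, with an orientation-preserving $G$-action, such that:
\begin{enumerate}
\item there is a class $\tau\in H_G^{\dim A}(A,\partial A)$ with $\langle\tau,[A]\rangle=\pm1$;
\item there is a $G$-map from $A$ to a finite $G$-CW complex $A'$ of dimension at most $n$ whose non-trivial isotropy groups have exponent $p$.
\end{enumerate}
\end{Definition}

\begin{Lemma}\label{lem:test}
Suppose that a test manifold of level $n$ exists, that $b_+^G\geq1$, and that $\delta(\sigma)<-n$ for all lifts of all subgroups of order $p$. Then $|G|$ divides $\SW_X(c)$.
\end{Lemma}

\begin{proof}
Take the model of Proposition~\ref{prop:model}, and shrink $N$ into a union of tubular neighborhoods of orbits of zeros. Then $\delta_C(x)<-n$ for every subgroup $C$ of order $p$ and every $x\in N^C$.

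Let $H\neq1$ have exponent $p$, and let $x\in N^H$. The character of $T_xN-E_x$ vanishes at $1$. Summing it over $H$ gives
$$
|H|\,\delta_H(x)=p\sum_{C\subset H,\ |C|=p}\delta_C(x).
$$
There are $(|H|-1)/(p-1)\geq|H|/p$ terms, so $\delta_H(x)<-n$.

Triangulate $N$ equivariantly. A cell of $N\times A'$ with isotropy group $H\neq1$ now has dimension smaller than the real rank of $E^H$ over it. Therefore $f|_{\partial N\times A'}$ extends, cell by cell, to an equivariant section of $E$ over $N\times A'$ which has no zero on the non-free cells. Pull this section back to $N\times A$. Its zero set lies in the free part, so a small equivariant perturbation makes it smooth and transverse near its zeros.

The zero set is then a compact oriented manifold $Z$ with $\partial Z\subset N\times\partial A$, and $G$ acts on it freely and preserves the orientation. The section is homotopic to $f$ through sections without zeros on $\partial N\times A$. Hence $\langle\tau,[Z]\rangle=\pm\deg f$. On the other hand, $\tau|_Z$ comes from $H^*(Z/G,\partial Z/G)$, so this number is a multiple of $|G|$.
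\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We construct a test manifold of the required level in each case.

(1) Take a point.

(2) A product of test manifolds is a test manifold for the product group, and the levels add. By (1), it is enough to treat $G=\Z_{p^r}$ with $r\geq2$. Let $S$ be the unit sphere of $\lambda^p\otimes\C^r$. All of its isotropy groups equal $G_1$. The Euler class $(pv)^r$ is zero, so the Gysin sequence gives a class in $H_G^{2r-1}(S)$ with value $1$ on $[S]$. This class vanishes on an orbit, since $H^{2r-1}(BG_1)=0$. Thus it comes from $H_G^{2r-1}(A,\partial A)$, where $A$ is the complement of an open tubular neighborhood of the orbit. The quotient $A/G$ is a connected $(2r-1)$-manifold with non-empty boundary. It deformation retracts to a complex of dimension at most $2r-2$, and the retraction lifts to $A$.

(3) We adapt Quillen's use of flag manifolds \cite{Q}. Let $V$ be a faithful unitary representation of dimension $s$. Let $L_1,\dots,L_s$ be the tautological lines over its flag manifold, and let $x_a$ be their equivariant Chern classes. Each $x_a$ is a root of a monic polynomial of degree $s$ whose other coefficients are $\pm c_j(V)$. These coefficients are annihilated by $|G|$. Hence $(px_a)^u=0$.

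Let $A=A'$ be the fiber product of the sphere bundles of the $L_a^{\otimes p}\otimes\C^u$. Its dimension is $s(s-1)+s(2u-1)$. Each sphere bundle has zero Euler class, so it carries an equivariant class with integral $1$ along the fibers. Let $\tau$ be the product of these classes with $\prod_ax_a^{s-a}$. Then $\langle\tau,[A]\rangle=\pm1$. An isotropy group of $A$ acts on each $L_a$ by $p$-th roots of unity. Since $V$ is faithful, it is elementary abelian.
\end{proof}

\section{Examples}\label{sec:examples}

This section proves Theorem~\ref{thm:sharp}. Put $q=p^r$, $G=\Z_q$ and $\zeta=\exp(2\pi\sqrt{-1}/q)$.

\subsection{Carries}
For integers $\alpha$, $n$ and $j\geq1$, put
$$
\kappa_j(\alpha,n)=\lfloor\alpha/p^j\rfloor-\lfloor n/p^j\rfloor-\lfloor(\alpha-n)/p^j\rfloor.
$$
This is $1$ if the residue of $n$ in $[0,p^j)$ is larger than that of $\alpha$, and it is $0$ otherwise. Kummer's theorem says that
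\begin{equation}\label{eq:kummer}
\ord_p\binom\alpha n=\sum_{j\geq1}\kappa_j(\alpha,n)\qquad(0\leq n\leq\alpha).
\end{equation}
Fix integers $\alpha',\alpha''\geq2$ which satisfy, modulo $pq$,
$$
\alpha'\equiv\alpha''\equiv-\tfrac12\quad(p\text{ odd}),\qquad
\alpha'\equiv-\tfrac13,\ \ \alpha''\equiv-\tfrac23\quad(p=2).
$$

\begin{Lemma}\label{lem:carry}
Let $1\leq j\leq r$.
\begin{enumerate}
\item If $a\not\equiv0\bmod p^j$, then $\kappa_j(\alpha',a)+\kappa_j(\alpha'',\alpha''+a)=1$.
\item There are $\alpha\in\{\alpha',\alpha''\}$ and $0\leq n\leq\alpha$ such that $\kappa_j(\alpha,n)=1$ and $\kappa_{j'}(\alpha,n)=0$ for all $j'\neq j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We may assume that $0<a<p^j$. Let $b$ be the residue of $\alpha'$. Then the residue of $\alpha''$ is $p^j-1-b$. The first term is $1$ exactly when $a>b$, and the second exactly when $a\leq b$.

(2) Consider the digits in base $p$ in the places $0,\dots,r$. For odd $p$ they all equal $(p-1)/2$. For $p=2$ they are $1,0,1,0,\dots$ for $\alpha'$ and $0,1,0,1,\dots$ for $\alpha''$. So we can choose $\alpha$ with a digit $b<p-1$ in place $j-1$ and a non-zero digit in place $j$. Take $n=(b+1)p^{j-1}$.
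\end{proof}

\subsection{Elliptic surfaces with $G$-actions}
Let $\alpha\in\{\alpha',\alpha''\}$ and $\chi=\alpha+1$. There is $b\in\{2,3,4\}$ with $6\chi\equiv b\bmod q$. Let $\pi\colon S_\alpha\to\CP^1$ be the minimal resolution of the Weierstrass fibration
$$
y^2=x^3+z^{6\chi}+z^b.
$$
It is diffeomorphic to the elliptic surface $E(\chi)$ and has cusp fibers. Its canonical bundle is $\pi^*\OO(\chi-2)$, and the complement of a smooth fiber is simply connected. (See \cite{GS} for these standard facts.) The formula
$$
(x,y,z)\mapsto(\zeta^{2\chi}x,\ \zeta^{3\chi}y,\ \zeta z)
$$
defines a holomorphic $G$-action on $S_\alpha$. It is free outside the fibers $\Phi_0=\pi^*[0]$ and $\Phi_\infty=\pi^*[\infty]$. The coordinates $x/z^{2\chi}$ and $y/z^{3\chi}$ show that $\Phi_\infty$ is smooth and pointwise fixed. It has an invariant neighborhood $\Phi_\infty\times D^2$ on which $G$ rotates $D^2$. Let $S_\alpha^\circ$ be the closure of the complement of this neighborhood.

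Twisting the canonical $\Spinc$-structure by the $G$-line bundle $\OO(n\Phi_0+n'\Phi_\infty)$ gives a $\Spinc$-structure of virtual dimension $0$, together with a lift $\sigma_{n,n'}$ of $G$.

\begin{Lemma}\label{lem:block}
For all integers $n$ and $n'$, we have $d(\sigma_{n,n'}|_{G_j})=-2\kappa_j(\alpha,n)$.
\end{Lemma}

\begin{proof}
The $G$-line bundle $R^1\pi_*\OO$ has degree $-\chi$ and weight $0$ at $\infty$. Hence it is $\OO(-\chi[0])$. By counting monomials, the $G_j$-invariant part of the holomorphic Euler characteristic of $\OO(n[0]+n'[\infty])$ on $\CP^1$ has dimension $\lfloor n/p^j\rfloor+\lfloor n'/p^j\rfloor+1$. By the Leray spectral sequence, the invariant part of the Dirac index therefore has dimension
$$
\lfloor n/p^j\rfloor-\lfloor(n-\chi)/p^j\rfloor=\lfloor n/p^j\rfloor+\lfloor(\alpha-n)/p^j\rfloor+1.
$$
By Hodge theory, $1-b_1^{G_j}+b_+^{G_j}$ is twice the value of this expression at $n=0$. Subtraction gives the lemma.
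\end{proof}

\subsection{Equivariant link surgery}
We use the following theorem of Fintushel and Stern \cite[\S1]{FS}, combined with the formula $\SW_{E(n)}=\pm(t^{1/2}-t^{-1/2})^{n-2}$. Let $L\subset S^3$ be an oriented link with $s\geq2$ components. Let $Y$ be its exterior, $\mu_l$ its meridians, and $\gamma_l\subset\partial Y$ the boundary curves of a Seifert surface. Glue $S^\circ_{\alpha_1},\dots,S^\circ_{\alpha_s}$ to $S^1\times Y$, sending the fiber $F_l$ of the $l$-th piece to $S^1\times\mu_l$, and its normal circle to $\gamma_l$. Then the resulting manifold is simply connected, and
\begin{equation}\label{eq:FS}
\sum_c\SW(c)\,e^{c_1(c)}=\pm\Delta_L(t_1,\dots,t_s)\prod_{l=1}^s(t_l^{1/2}-t_l^{-1/2})^{\alpha_l}.
\end{equation}
Here $t_l=e^{2F_l}$, and $\Delta_L$ is the symmetrized Alexander polynomial.

The classes $F_l$ are linearly independent. Indeed, $H_2(\partial S^\circ_\alpha)\to H_2(S^\circ_\alpha)$ is injective because $H^1(S^\circ_\alpha)=0$. By the Mayer--Vietoris sequence, $H_2(S^1\times Y)$ then injects into the homology of the closed manifold.

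Now let $w_1,\dots,w_r$ be given. Choose $i$ which attains the minimum in \eqref{eq:nu}. Put $h=p^i$ and $M=\max\{1,w_1,\dots,w_r\}$. We form a list of triples $(\alpha_l,n_l,\epsilon_l)$, $1\leq l\leq s$, consisting of:
\begin{enumerate}
\item[(a)] for each $1\leq j\leq i$, $w_j$ copies of $(\alpha,n,0)$, where $(\alpha,n)$ is given by Lemma~\ref{lem:carry}(2) for this $j$;
\item[(b)] $M$ copies each of $(\alpha',0,0)$ and $(\alpha'',\alpha'',0)$;
\item[(c)] $M$ copies each of $(\alpha',0,1)$ and $(\alpha'',\alpha'',1)$;
\item[(d)] enough further copies of $(\alpha',0,0)$ to make $s$ a multiple of $q$.
\end{enumerate}

Let $G$ act on $S^3\subset\C^2$ by multiplication by $\zeta$. Let $L_0$ consist of $s$ Hopf fibers, and let $Y_0$ be its invariant exterior. On the $l$-th boundary torus, the Hopf fiber has class $\gamma_l+s\mu_l$. Since $q$ divides $s$, the generator of $G$ acts there as translation by $\gamma_l/q$. Hence the gluing above is equivariant, if it is linear and sends the positively oriented $z$-circle to $\gamma_l$. We orient $S^1\times Y_0$ compatibly with the pieces, and call the resulting $G$-manifold $X_0$.

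Choose a disc in the base $S^2$ which contains exactly those base points of $L_0$ with $\epsilon_l=1$. Let $\Sigma$ be a section of the Hopf fibration over it. The $q$ translates of $\Sigma$ are disjoint. Tie the strands of $L_0$ through each translate into a trefoil. That is, replace a tubular neighborhood of each translate of $\partial\Sigma$, equivariantly, by a trefoil exterior, exchanging meridian and longitude. We obtain a link $L$ in a $3$-sphere with a free $G$-action. Its linking numbers and the curves $\gamma_l$ are unchanged. Let $X$ be the $G$-manifold obtained from $L$ by the same gluing.

Put $T=\prod_lt_l$ and $u=\prod_lt_l^{\epsilon_l}$. Up to units, $\Delta_{L_0}=(1-T)^{s-2}$, and the satellite formula gives $\Delta_L=(1-u+u^2)^q\Delta_{L_0}$ (see \cite{EN}). So for $X$ the right hand side of \eqref{eq:FS} is
\begin{equation}\label{eq:poly}
\pm e^{-K}u^{-q}\,(1-T)^{s-2}(1-u+u^2)^q\prod_l(1-t_l)^{\alpha_l},
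\end{equation}
where $K=\sum_l(\alpha_l+s-2)F_l$. The $F_l$ span an isotropic subspace of the non-degenerate space $H_2(X;\R)^G$. Hence $b_+^G\geq s\geq2$.

\begin{Lemma}\label{lem:spinc}
Put $n_l^*=n_l+(h-q)\epsilon_l$. There is a $\Spinc$-structure $c$ on $X$ with
$$
c_1(c)=-K+2\sum_ln_l^*F_l,\qquad d(c)=0,
$$
and a lift of $G$ which agrees with $\sigma_{n_l^*,0}$ near the fiber $\Phi_0$ of the $l$-th piece.
\end{Lemma}

\begin{proof}
We first construct an invariant almost complex structure on $X_0$. Near $\Phi_\infty$, deform the complex structure of $S_\alpha$ equivariantly to a product structure. In a logarithmic coordinate, it is then translation invariant on a collar $T^3\times I$ of $\partial S^\circ_\alpha$. There is a meromorphic $2$-form with a simple pole along $\Phi_\infty$ and zeros along $\alpha$ smooth fibers. Thus the canonical class of $S_\alpha^\circ$, relative to the translation invariant trivialization on the collar, is $\alpha$ times the fiber.

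The piece $S^1\times Y_0$ is a principal $T^2$-bundle over a sphere with $s$ holes, and its fiber has class $\sum_lF_l$. A connection and complex structures on the fiber and the base give a $T^2$-invariant almost complex structure, which we take to be translation invariant on the collars. Its relative canonical class is $(s-2)\sum_lF_l$. The space of positive complex structures on $\R^4$ is connected, so we can join the structures on the pieces through translation invariant ones. The result is $G$-invariant and has canonical class $K$.

Twist the associated $\Spinc$-structure by $\OO(n_l^*\Phi_0)$ on the $l$-th piece. This bundle is equivariantly trivial away from $\Phi_0$. We obtain a structure on $X_0$ with the stated Chern class and lift. Its virtual dimension is $0$, because all products of the $F_l$ vanish.

The manifolds $X_0$ and $X$ differ in $q$ freely permuted regions. In $X_0$ such a region is the product of $S^1$ with a solid torus. The Chern class vanishes on it, so the $\Spinc$-structure there comes from a spin structure. The trefoil exterior is a homology solid torus, glued so that the same boundary curve is null-homologous. Hence the spin structure on the boundary extends over the new region. Extend it over one region, and transport the extension by $G$.

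The Chern class is now represented in both manifolds by the same cycle in their common part. By the Mayer--Vietoris sequence, the second homology of this common part has the same kernel in $H_2(X_0)$ and in $H_2(X)$. So the formula for $c_1$ holds on $X$. The Euler number and the signature are unchanged, and therefore $d(c)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
We first compute the invariant. By \eqref{eq:poly} and Lemma~\ref{lem:spinc}, $\pm\SW_X(c)$ is the coefficient of $u^h\prod_lt_l^{n_l}$ in
$$
(1-T)^{s-2}(1-u+u^2)^q\prod_l(1-t_l)^{\alpha_l}.
$$
Write $(1-u+u^2)^q=\sum_bA_bu^b$. Then this coefficient is
$$
\sum_{a,b}\pm\binom{s-2}{a}A_b\prod_l\binom{\alpha_l}{n_l-a+(h-b)\epsilon_l}.
$$
For an integer $x$, the product $\binom{\alpha'}{x}\binom{\alpha''}{\alpha''+x}$ is zero unless $x=0$. So the triples (b) force $a=0$, and the triples (c) then force $b=h$. Therefore
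$$
\SW_X(c)=\pm A_h\prod_l\binom{\alpha_l}{n_l}.
$$
By \eqref{eq:kummer}, the product has valuation $w_1+\dots+w_i$. From $(1-u+u^2)^h\equiv1-u^h+u^{2h}\bmod p$ we get
$$
(1-u+u^2)^q\equiv(1-u^h+u^{2h})^{p^{r-i}}\mod p^{r-i+1}.
$$
Thus $A_h\equiv-p^{r-i}\bmod p^{r-i+1}$, and
$$
\ord_p\SW_X(c)=r-i+w_1+\dots+w_i=\nu(w_1,\dots,w_r).
$$

Next let $\sigma$ be any lift of $G_j$. Since $X$ is simply connected, $\G/\U(1)$ is a real vector space, and $H^1(G_j;\G/\U(1))=0$. Hence $\sigma$ is gauge equivalent to the lift of Lemma~\ref{lem:spinc} multiplied by a character. The bundle $\OO(\Phi_0-\Phi_\infty)$ is trivial, and $G$ acts on it by a faithful character which is the same for all the pieces. So there is an integer $a$, independent of $l$, such that $\sigma$ agrees with $\sigma_{n_l^*+a,-a}$ near the fiber $\Phi_0$ of the $l$-th piece.

The number $d(\sigma)$ is the average over $g\in G_j$ of the trace of $g$ on the real virtual representation $\ind_\sigma D-H^0+H^1-H^+$. The term $g=1$ is zero, both for $X$ and for the surfaces $S_{\alpha_l}$. By the equivariant index theorem \cite{AS}, each other term is a sum of local contributions from the fixed set of $g$. On $X$, this set lies in the fibers $\Phi_0$. On $S_{\alpha_l}$, there is the additional component $\Phi_\infty$. Its contribution is linear in its Euler number, its self-intersection number and its pairing with $c_1$, and all three vanish. Hence $d(\sigma)$ is the sum of the corresponding numbers for the $S_{\alpha_l}$. By Lemma~\ref{lem:block},
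\begin{equation}\label{eq:dim}
d(\sigma)=-2\sum_l\kappa_j(\alpha_l,\ n_l+h\epsilon_l+a).
\end{equation}

If $a\not\equiv0\bmod p^j$, the triples (b) contribute $M$ to the sum, by Lemma~\ref{lem:carry}(1). If $a+h\not\equiv0\bmod p^j$, the triples (c) contribute $M$. In the remaining case $p^j$ divides both $a$ and $h$. Then $j\leq i$, and the triples (a) contribute $w_j$. In every case $d(\sigma)\leq-2w_j$. \qed

\begin{Example}
Let $r\geq2$. Take $(w_1,\dots,w_r)=(r,0,\dots,0)$ and $i=r$. By \eqref{eq:dim} with $a=0$, every subgroup of order larger than $p$ has a lift with $d(\sigma)=0$. Thus the vanishing theorems of \cite{N} and \cite[Theorem 1.7]{Ba} apply only to $G_1$, and they give divisibility by $p$. Corollary~\ref{cor:main} gives divisibility by $p^r$, which is the exact power of $p$ dividing $\SW_X(c)$.
\end{Example}

\end{document}
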